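# The maximum size of a 4-critical planar graph is 5n/2 − Θ(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H(n)$ be the maximum number of edges of a 4-critical planar graph on $n$ vertices. Koester proved in 1991 that $H(n)\le 5n/2-O(1)$. Dvořák and Feghali showed that the coefficient $5/2$ is best possible, using graphs with $5n/2-O(\sqrt n)$ edges. We prove that a loss of order $\sqrt n$ is unavoidable, and that $H(n)=5n/2-\Theta(\sqrt n)$.

## 1. Introduction

A graph is *4-critical* if it is not 3-colorable but all its proper subgraphs are. Grünbaum [4] asked for the maximum asymptotic edge density of 4-critical planar graphs.

**Known upper bounds.** Stiebitz [6] proved that a 4-critical graph on $n$ vertices has at most $n$ triangles. Building on this, Koester [5] proved that $H(n)\le 5(n-2)/2$ for $n\ge 6$. Dvořák and Norin [3] reproved and generalized this bound in the dual setting of flows. Abbott and Zhou [1] bounded the number of triangles by $n-2$ for graphs other than odd wheels. Recently Zhou [8] obtained $n-3$ for planar graphs of odd order $n\ge7$. These results bound $5n/2-H(n)$ from below only by a constant.

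**Known lower bounds.** Yao and Zhou [7] constructed examples with $(7n-13)/3$ edges. Dvořák and Feghali [2] answered Grünbaum's question by proving that $\limsup H(n)/n=5/2$. Their proof gives $H(n)\ge 5n/2-O(\sqrt n)$ for infinitely many $n$.

This left the second-order term anywhere between a constant and $\sqrt n$. Our main result determines its order.

**Theorem 1.** *Every 4-critical planar graph on $n$ vertices has at most $\frac52n-\frac1{166}\sqrt n$ edges.*

We also simplify the construction of [2]. We keep its lattice, but replace all its gadgets by two vertices and six edges. The resulting graphs are themselves critical, and they give an explicit bound at every large order.

**Theorem 2.** *For all sufficiently large $n$, we have $H(n)\ge \frac52n-\sqrt{15n/2}-O(n^{1/4})$.*

Together, the two theorems give
$$H(n)=\tfrac52n-\Theta(\sqrt n).$$
We do not determine the best coefficient of $\sqrt n$.

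A connected graph is *3-flow-critical* if it has no nowhere-zero 3-flow, but contracting any edge gives a graph that has one. Dvořák and Norin [3] proved that such a graph on $N$ vertices, other than $K_2$ and $K_4$, has at least $5N/3$ edges. The duals of the graphs in [2] have $5N/3+O(\sqrt N)$ edges, and Dvořák and Norin suspected that this error term can be improved. Theorem 1 shows that its order cannot be improved by planar examples.

**Corollary 3.** *Every planar 3-flow-critical graph on $N$ vertices, other than $K_2$, has at least $\frac53N+\frac1{310}\sqrt N-\frac{10}3$ edges.*

**Outline.** For a 4-critical plane graph with $n$ vertices and $m$ edges, define the *deficit*
$$D=5n-2m.$$
We prove that $n=O(D^2)$. We link the diagonals of the 4-faces into *threads*, along which colorings propagate one bit of information. Apart from certain closed threads, there are $O(D)$ of them (Section 4). Linear algebra then singles out $O(D^2)$ exceptional 4-faces (Section 5). Finally, every tree-like cluster of triangles borders an exceptional 4-face or a longer face (Section 6). This suffices, because these clusters and the edges on no triangle together number at least $(n-D)/2$.

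## 2. Preliminaries

An odd wheel has $D=n+4$ and satisfies Theorem 1. In Sections 2–6, $G$ is a 4-critical plane graph with $n$ vertices and $m$ edges that is not an odd wheel.

We use the standard facts that $G$ is 2-connected, has minimum degree at least three, has no separating clique, and has no two vertices with the same neighborhood. In particular, all faces are bounded by cycles. For every edge $e$, fix a 3-coloring $\varphi_e$ of $G-e$. It gives the ends of $e$ the same color.

A face is a *triangle*, a *quadrangle*, or *long* if its length is three, four, or at least five, respectively. We need two simple facts.

**(F1)** *Opposite vertices of a quadrangle are nonadjacent.* If $abcd$ is a quadrangle and $ac$ is an edge, then the 3-cycle $abc$ separates $d$ from a third neighbor of $b$.

**(F2)** *Every vertex lies on a non-triangular face.* Otherwise the vertex is the hub of a wheel in $G$. An odd wheel would be all of $G$. If the wheel is even and $e$ is a rim edge, then $\varphi_e$ alternates two colors on the rest of the rim, and so gives the ends of $e$ different colors.

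Let $t$ and $q$ be the numbers of triangles and quadrangles. Let $t(v)$ be the number of triangles at a vertex $v$, and let $m_i$ be the number of edges on exactly $i$ triangles. Put
$$r=n-t,\qquad X=\sum_{F\text{ long}}(|F|-4),\qquad Y=\sum_{F\text{ long}}|F|\le 5X.$$
Euler's formula and $2m=3t+4q+Y$ give $2m=4n+t-X-8$. Hence
$$D=r+X+8,\qquad 2q-n=r-4-\frac{X+Y}{2}.\tag{1}$$
Define
$$W=\Big\{\mathbf x\in\mathbb R^{V(G)}:\ \sum_{v\in T}\mathbf x(v)=0\text{ for every triangle }T\Big\}.$$
If a vertex set $A$ meets every triangle exactly once, its indicator vector $\mathbf 1_A$ lies in $\frac13\mathbf 1+W$.

The first part of the next lemma is a real version of the independence argument of Stiebitz [6] and Abbott and Zhou [1]; see also [8, Lemma 3.3].

**Lemma 4.** *We have $\dim W=r$ and $m_0\le\binom{r+2}{2}$. In particular, $r\ge0$ and $D\ge8$.*

*Proof.* Let $A_e$ be the color class of $\varphi_e$ containing the ends of $e$. It meets a triangle twice if the triangle contains $e$, and once otherwise.

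Suppose that $\sum_T\lambda_T\mathbf 1_T=0$, where $T$ ranges over the triangles. Summing coordinates gives $\sum_T\lambda_T=0$. Taking the inner product with $\mathbf 1_{A_e}$ then gives $\sum_{T\ni e}\lambda_T=0$ for each edge $e$. Set $\lambda_F=0$ on all non-triangular faces. Then $\lambda_F=-\lambda_{F'}$ whenever the faces $F,F'$ share an edge. The dual is connected and a non-triangular face exists, so $\lambda=0$. Thus $\dim W=n-t$.

For edges $e=ab$ and $f$ on no triangle, the polynomial $\mathbf x(a)\mathbf x(b)$ takes the value $1$ at $\mathbf 1_{A_f}$ if $e=f$, and $0$ otherwise. These $m_0$ polynomials of degree at most two are therefore linearly independent on the $r$-dimensional affine space $\frac13\mathbf 1+W$. ∎

## 3. Witnesses and diagonals

Let $\Gamma$ be the multigraph on $V(G)$ that has two edges, $ac$ and $bd$, for each quadrangle $abcd$. We call its $2q$ edges *diagonals*. Each diagonal $p$ belongs to one quadrangle, whose other diagonal is denoted by $p^*$.

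A *witness* is an edge $e$ of $G$ that lies on a triangle and on a quadrangle. Write $e=ab$, and let these faces be $abw$ and $Q_e=abcd$. In $\varphi_e$, the vertices $c$ and $d$ receive the two colors not used on $a$ and $b$. By symmetry, we may choose the names so that
$$\varphi_e(c)=\varphi_e(w).$$
Put $a_e=a$, $c_e=c$ and $w_e=w$, and let $p_e$ be the diagonal $ac$ of $Q_e$.

Let $J_e$ be the color class of $\varphi_e$ containing $c$ and $w$. It is independent in $G$ and meets every triangle exactly once. (This color class is also used in [8, Lemma 3.4].) Thus
$$\mathbf x_e=\mathbf 1_{J_e}-\tfrac13\mathbf 1$$
is a nonzero vector of $W$.

We say that $e$ *cuts* a diagonal $p=uv$ if exactly one of $u,v$ lies in $J_e$. Equivalently, the linear functional $\Delta_p(\mathbf x)=\mathbf x(u)-\mathbf x(v)$ is nonzero at $\mathbf x_e$.

Finally, define $\eta_e:E(\Gamma)\to\mathbb F_2$ by setting $\eta_e(p)=1$ exactly when the ends of the *other* diagonal $p^*$ have different colors in $\varphi_e$. We write $[P]$ for the indicator of a statement $P$.

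**Lemma 5.** *Let $e$ be a witness.*

*(a) The witness $e$ cuts $p_e$. Both diagonals of $Q_e$ have $\eta_e=1$, and no other quadrangle has this property.*

*(b) If $e$ cuts a diagonal $p\ne p_e$, then $\eta_e(p)=0$.*

*(c) If $v$ lies on no long face, then*
$$\sum_{p\ni v}\eta_e(p)\equiv t(v)+[v=a_e]+[v=w_e]\pmod 2.$$

*(d) We have $c_e\ne w_e$, and every path from $c_e$ to $w_e$ in $\Gamma$ contains a diagonal cut by $e$.*

*Proof.* We use the notation above.

(a) The claims about $Q_e$ follow from the colors of $a,b,c,d$. Any other quadrangle is properly 3-colored, so one of its diagonals has equally colored ends.

(b) The diagonal $bd$ of $Q_e$ is not cut, so $p$ belongs to another quadrangle. The ends of $p$ have different colors, so $\eta_e(p^*)=1$. Now apply (a).

(c) Count the color changes in the cyclic sequence of neighbors of $v$. A quadrangle whose diagonal at $v$ is $p$ contributes $\eta_e(p)$. Every triangle contributes one, except for $abw$ when $v=w$. It therefore suffices to show that the count is odd exactly when $v=a$.

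If $v\notin\{a,b\}$, its neighbors use at most two colors, and the count is even. If $v\in\{a,b\}$, the two faces at $e$ contribute one each, and the rest of the sequence uses at most two colors. For $v=a$, the rest runs from $w$ to $d$, which have different colors. For $v=b$, it runs from $w$ to $c$, which have the same color.

(d) Since $J_e$ is independent, $G-J_e$ is not bipartite. But $G-J_e-e$ is bipartite, so $G-J_e$ has a cycle $C$ through $e$. The two faces at $e$ lie on opposite sides of $C$, and hence so do $c$ and $w$. A diagonal with both ends in $J_e$ can be drawn inside its face, avoiding $C$. Thus no $c$–$w$ path of $\Gamma$ stays within $J_e$. ∎

## 4. There are few threads

Choose a set $\mathcal B$ of witnesses such that the vectors $\mathbf x_f$, $f\in\mathcal B$, form a basis of the span of all the vectors $\mathbf x_e$. Then $|\mathcal B|\le r$, and $\mathcal B$ is nonempty if any witness exists.

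*Mark* all vertices on long faces. For each $f\in\mathcal B$, also mark $w_f$ and the four vertices of $Q_f$. Let $M$ be the set of marked vertices, so that $|M|\le Y+5r$. By (1),
$$\mu:=2q-n+|M|\le 6r+2X\le 6D.\tag{2}$$
The choice of $\mathcal B$ has the following consequence.

**(L)** *If a diagonal $p$ has an unmarked end and $\eta_f(p)=1$ for all $f\in\mathcal B$, then no witness cuts $p$.*

Indeed, for $f\in\mathcal B$ we have $p\ne p_f$, so $\Delta_p(\mathbf x_f)=0$ by Lemma 5(b). By linearity, $\Delta_p$ vanishes at every $\mathbf x_e$.

A *leaf* is an unmarked vertex of degree one in $\Gamma$. Let $\ell$ be the number of leaves. By (F2), no unmarked vertex is isolated in $\Gamma$.

**Lemma 6.** $\ell\le2\mu$.

*Proof.* A leaf $v$ lies on one quadrangle $vazc$, and all its other faces are triangles. Call the diagonal $vz$ its *stem* and the diagonal $ac$ its *bar*. Let $R$ be the set of bars.

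*Step 1: $t(v)$ is odd for every leaf $v$, and $|R|=\ell$.*

The neighbors of $v$, in their order around $v$, form an $a$–$c$ path $P_v$ with $t(v)$ edges. It avoids $z$ by (F1). If $t(v)$ were even, then $\varphi_{za}$ would give $a$ and $c$ the same color. It would then give the adjacent vertices $z$ and $c$ the same color. So $t(v)$ is odd.

If two leaves have the same bar, they are the vertices $v$ and $z$ of such a quadrangle. Their neighborhoods differ, so $P_v$ and $P_z$ are distinct $a$–$c$ paths. Choose an edge $g$ of $P_v$ that is not on $P_z$. Each path has odd length and uses at most two colors in $\varphi_g$. The path $P_v$ has exactly one monochromatic edge, so $a$ and $c$ have the same color. The path $P_z$ has none, so they have different colors. This contradiction shows that $|R|=\ell$.

*Step 2: for every witness $e$, the diagonal $p_e$ is not a stem, and $\eta_e$ vanishes on $R\setminus\{p_e\}$.*

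By Step 1 and Lemma 5(c), every stem has $\eta_f=1$ for all $f\in\mathcal B$. By (L), no witness cuts a stem. Thus $p_e$ is not a stem, and so $a_e$ is not a leaf.

Let $p\neq p_e$ be the bar of a leaf $v$. The stem $p^*$ also differs from $p_e$, so their quadrangle is not $Q_e$. If $v\ne w_e$, then $\eta_e(p^*)=1$ by Lemma 5(c), and $\eta_e(p)=0$ by Lemma 5(a). If $v=w_e$, then both ends of the uncut stem lie in $J_e$, and again $\eta_e(p)=0$.

*Step 3: if a component $U$ of $\Gamma-R$ is a tree without marked vertices, then no bar has an end in $U$.*

Suppose that $ac$ is the bar of a leaf $v$, with $c\in U$. The edge $e=va$ is a witness. By Step 2, $p_e$ is the bar $ac$, so $a_e=a$ and $c_e=c$.

For $f\in\mathcal B$, the quadrangle $Q_f$ contains no leaf, so $p_f\notin R$. Step 2 and Lemma 5(c) give
$$\sum_{p\in E(U),\,p\ni u}\eta_f(p)\equiv t(u)\qquad(u\in U).$$
On a tree, this system has at most one solution. Hence all the $\eta_f$ with $f\in\mathcal B$ have the same restriction $\eta$ to $E(U)$.

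For the witness $e$, the only bar with $\eta_e=1$ is $p_e=ac$. Therefore
$$\sum_{p\in E(U),\,p\ni u}\eta_e(p)\equiv t(u)+[u=c]+[u=w_e]\qquad(u\in U).$$
Consider the subgraph of $U$ formed by the edges on which $\eta_e\ne\eta$. Since $c\neq w_e$, its set of odd-degree vertices is $\{c,w_e\}\cap V(U)$. It follows that $w_e\in U$ and that this subgraph is the $c$–$w_e$ path of $U$.

Every edge of this path has $\eta=1$ or $\eta_e=1$, and none is $p_e$. By (L) and Lemma 5(b), none is cut by $e$. This contradicts Lemma 5(d).

*Step 4: counting.*

The graph $\Gamma-R$ has $n$ vertices and $2q-\ell$ edges, so at least $n-2q+\ell$ of its components are trees. At most $|M|$ of them contain a marked vertex. By Step 3, each of the others is a component of $\Gamma$, and so contains at least two leaves. Hence $n-2q+\ell\le|M|+\ell/2$, as required. ∎

A *node* is a vertex that is marked or has degree other than two in $\Gamma$. A *ring* is a component of $\Gamma$ without nodes. Each ring is a cycle, possibly of length two. Choose one *base vertex* on each ring. Vertices that are neither nodes nor base vertices are *internal*.

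The edges of $\Gamma$ decompose into *threads*. These are the trails
$$v_0,p_1,v_1,\dots,p_s,v_s\qquad(s\ge1)$$
in which $v_1,\dots,v_{s-1}$ are internal and $v_0,v_s$ are not. We allow $v_0=v_s$, and we fix a direction on each thread. Each ring is one thread. Each internal vertex occurs exactly once, on exactly one thread. The *segment* between two internal vertices of a thread is the part of the thread between them.

**Lemma 7.** *The number $K$ of threads that are not rings is at most $42D$.*

*Proof.* Let $\beta$ be the number of unmarked vertices of degree at least three in $\Gamma$. Delete the rings and suppress the internal vertices. This preserves the number of edges minus the number of vertices, so
$$K=(2q-n)+|M|+\ell+\beta=\mu+\ell+\beta.$$
Counting degrees gives $\ell+3\beta\le2K$. Thus $3K\le3\mu+2\ell+2K$. By Lemma 6 and (2), $K\le7\mu\le42D$. ∎

## 5. There are few exceptional quadrangles

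Give each diagonal a *polarity* $\pi(p)\in\mathbb F_2$ so that, on every thread,
$$\pi(p_i)+\pi(p_{i+1})\equiv t(v_i)\qquad(1\le i<s).\tag{3}$$
Lemma 5(c) now has the following form.

**(P)** *For every witness $e$, the value of $\eta_e+\pi$ changes at an internal vertex $v$ of a thread if and only if $v\in\{a_e,w_e\}$.*

Call a diagonal $p$ on a thread $\theta$ *special* if there is a witness $e$ such that

- $p_e$ lies on $\theta$, and
- $p$ is the first or the last among the diagonals of $\theta$ that have polarity $\pi(p)$ and are cut by $e$.

Let $\sigma$ be the number of special diagonals.

**Lemma 8.** $\sigma\le170D^2$.

*Proof.* We may assume that a witness exists. There are four kinds of special diagonals, according to the polarity and the choice of "first" or "last". Fix one kind. By symmetry, assume the choice is "first". For each diagonal $p$ of this kind, choose a witness $e(p)$ as in the definition. If $p,p'$ are of this kind and $p$ precedes $p'$ on the same thread, then
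$$\Delta_p(\mathbf x_{e(p)})\ne0,\qquad \Delta_p(\mathbf x_{e(p')})=0.\tag{4}$$
So the functionals $\Delta_p$ from any one thread are linearly independent on $W$. The threads that are not rings thus contain at most $Kr$ diagonals of this kind.

We count the diagonals on all rings together. Let $Z$ be a ring. Summing Lemma 5(c) over its vertices for some $f\in\mathcal B$ shows that $\sum_{v\in Z}t(v)$ is even. Hence (3), and therefore (P), also holds at the base vertex. The same summation shows that, for every witness $e$, the ring contains both or neither of $a_e,w_e$. There are two cases.

* If $p_e\notin E(Z)$, then $Z$ contains neither vertex, so $\eta_e+\pi$ is constant on $Z$. By Lemma 5(b), all diagonals of $Z$ cut by $e$ have the same polarity.
* If $p_e\in E(Z)$, follow $Z$ from $a_e$ along $p_e$ until $w_e$ is reached. The value of $\eta_e+\pi$ is constant on this arc. By Lemma 5(d), the arc contains a cut diagonal other than $p_e$. It has $\eta_e=0$, whereas $\eta_e(p_e)=1$. So $e$ cuts diagonals of both polarities on $Z$.

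For each diagonal $p$ of the fixed kind on a ring, choose a diagonal $\bar p$ on that ring that has the opposite polarity and is cut by $e(p)$. The quadratic form $\Delta_p\Delta_{\bar p}$ is nonzero at $\mathbf x_{e(p)}$. It vanishes at $\mathbf x_{e(p')}$ if $p'$ is on another ring, by the first case. It also vanishes there if $p'$ is later on the same ring, by (4). These quadratic forms on $W$ are therefore linearly independent, and there are at most $\binom{r+1}2$ of them.

Summing over the four kinds gives $\sigma\le4Kr+2r(r+1)\le170D^2$. ∎

The next lemma says that, unless $p_e$ is special, the thread through $p_e$ comes back to the triangle at $e$.

**Lemma 9.** *Let $e$ be a witness such that $p_e$ is not special, and let $\theta$ be the thread containing $p_e$. Then $a_e$ and $w_e$ are internal vertices of $\theta$. The segment $S_e$ from $a_e$ to $w_e$ starts with $p_e$ and contains a special diagonal. Moreover, for every diagonal $p$ on $\theta$,*
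$$\eta_e(p)=1+\pi(p)+\pi(p_e)+[p\notin S_e].\tag{5}$$

*Proof.* Since $p_e$ is cut by $e$ but is not special, $e$ cuts diagonals of polarity $\pi(p_e)$ both before and after $p_e$ on $\theta$. These have $\eta_e=0$, whereas $\eta_e(p_e)=1$. So $\eta_e+\pi$ changes on both sides of $p_e$. By (P), the vertices $a_e,w_e$ are internal to $\theta$, the diagonal $p_e$ lies between them, and (5) holds. As $a_e$ is an end of $p_e$, the segment starts with $p_e$.

By Lemma 5(b) and (5), a diagonal $p\ne p_e$ of $\theta$ that is cut by $e$ lies in $S_e$ if and only if $\pi(p)\ne\pi(p_e)$. By Lemma 5(d), at least one such diagonal lies in $S_e$. The first of them is special. ∎

Call a quadrangle *regular* if its four edges are witnesses and neither of its diagonals is special. Lemma 9 applies to every edge of a regular quadrangle. A regular quadrangle is *self-crossing* if its two diagonals lie on the same thread, and *clean* otherwise.

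**Lemma 10.** *At most $2m_0+5\sigma$ quadrangles are not clean.*

*Proof.* At most $2m_0+\sigma$ quadrangles are not regular. It remains to show that at most $4\sigma$ are self-crossing.

Let $Q$ be self-crossing, with diagonals $p_i=v_{i-1}v_i$ and $p_j=v_{j-1}v_j$ on a thread, where $i<j$. Then
$$g=v_iv_{j-1}\qquad\text{and}\qquad f=v_{i-1}v_j$$
are edges of $Q$.

By Lemma 9, either $a_g=v_i$ and $S_g$ runs backward starting with $p_i$, or $a_g=v_{j-1}$ and $S_g$ runs forward starting with $p_j$. Call $Q$ *backward* or *forward* accordingly. In both cases, $S_g$ contains exactly one of $p_i,p_j$. Both diagonals have $\eta_g=1$, so (5) gives
$$\pi(p_i)\ne\pi(p_j).\tag{6}$$

Both diagonals also have $\eta_f=1$. By (5) and (6), $S_f$ contains exactly one of them. This segment runs forward starting with $p_i$, or backward starting with $p_j$, and it contains a special diagonal. Hence
$$\text{a special diagonal lies strictly between }p_i\text{ and }p_j.\tag{7}$$

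Suppose that $Q$ is backward. Since $S_g$ contains a special diagonal, there is a last special diagonal $s(Q)$ before $p_i$, and $s(Q)\in S_g$. We claim that the pair $(s(Q),\pi(p_i))$ determines $Q$ among backward quadrangles.

Otherwise, let another backward quadrangle $Q'$, with indices $i'<j'$, give the same pair. By symmetry, assume $i'<i$. Then $p_{i'}\in S_g$. None of $p_{i'},\dots,p_i$ is special, so (7) for $Q'$ gives $j'>i$. Thus $p_{j'}\notin S_g$. Now (5), together with (6) for $Q'$, gives
$$\eta_g(p_{i'})=\eta_g(p_{j'})=1.$$
This contradicts Lemma 5(a), since $Q'\ne Q_g$.

There are therefore at most $2\sigma$ backward quadrangles. Reversing the threads gives the same bound for forward ones. ∎

## 6. Clusters of triangles

Consider the subgraph of the dual of $G$ induced by the triangles. It has $t$ vertices and $m_2$ edges. We call its components *clusters*. A *boundary edge* of a cluster is an edge of $G$ between one of its triangles and a non-triangular face.

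**Lemma 11.** *Every cluster that is a tree has a boundary edge on a long face or on a quadrangle that is not clean.*

*Proof.* Suppose instead that every boundary edge of a tree cluster $\mathcal T$ lies on a clean quadrangle. Then Lemma 9 applies to every boundary edge. The ends of such an edge lie on different diagonals of its quadrangle, so cleanness gives the following.

**(C)** *The ends of a boundary edge are not internal vertices of the same thread.*

Let $T$ be a triangle with an edge $uz$. Turn around $u$, starting at $uz$ and passing first through $T$. Let $F(u;uz,T)$ be the first non-triangular face encountered. An internal vertex lies on exactly two non-triangular faces, both quadrangles. Turning around it from a given edge in the two directions therefore leads first to different quadrangles.

We say that a segment *leaves its end $u$ through* a quadrangle if its diagonal at $u$ belongs to that quadrangle.

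**Claim.** *For every $T\in\mathcal T$ and every edge $uz$ of $T$, the vertices $u,z$ are internal vertices of the same thread. The segment between them leaves $u$ through $F(u;uz,T)$ and leaves $z$ through $F(z;uz,T)$.*

We use induction on the number of triangles of $\mathcal T$ that can be reached from $T$ without crossing $uz$. Let $v$ be the third vertex of $T$. If $uv$ or $vz$ lies on a second triangle, the induction hypothesis applies to that triangle and that edge, because $\mathcal T$ is a tree.

*Case 1: both $uv$ and $vz$ are boundary edges.* We have $w_{uv}=z$. By Lemma 9, $a_{uv}$ and $z$ are internal vertices of the same thread. By (C) for $vz$, we have $a_{uv}\ne v$, so $a_{uv}=u$. The segment from $u$ to $z$ thus leaves $u$ through $Q_{uv}=F(u;uz,T)$. The assertion at $z$ is symmetric.

*Case 2: exactly one of them is a boundary edge.* Say that $vz$ is a boundary edge and that $uv$ lies on another triangle $T'$. By induction, $u$ and $v$ are internal vertices of the same thread, and the segment between them leaves $v$ through $F(v;uv,T')$.

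Since $w_{vz}=u$, the vertex $a_{vz}$ is also internal to this thread. By (C), $a_{vz}\neq z$, so $a_{vz}=v$. Lemma 9 now says that the same segment leaves $v$ through $Q_{vz}=F(v;uv,T)$. This differs from $F(v;uv,T')$, so this case cannot occur.

*Case 3: $uv$ and $vz$ lie on further triangles $T'$ and $T''$, respectively.* By induction, $u,v,z$ are internal vertices of one thread. The segment from $v$ to $u$ leaves $v$ through $F(v;uv,T')$. The segment from $v$ to $z$ leaves $v$ through $F(v;vz,T'')=F(v;uv,T)$. These quadrangles differ, so $v$ lies between $u$ and $z$ on the thread. The segment from $u$ to $z$ therefore leaves $u$ through $F(u;uv,T')=F(u;uz,T)$. The assertion at $z$ is symmetric.

This proves the claim. Since $\mathcal T$ is a finite tree, it has a boundary edge. The claim for that edge contradicts (C). ∎

**Proof of Theorem 1.** At least $t-m_2$ clusters are trees, and distinct clusters have disjoint sets of boundary edges. By Lemmas 10 and 11,
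$$t-m_2\le Y+4(2m_0+5\sigma).$$
From $m=m_0+m_1+m_2$ and $3t=m_1+2m_2$ we get
$$m-2t=m_0+t-m_2\le 9m_0+Y+20\sigma.$$
On the other hand, $m-2t=(n-D)/2+2r\ge(n-D)/2$.

By (1), Lemma 4 and Lemma 8, we have $D\ge8$, $m_0\le D^2/2$, $Y\le5D$ and $\sigma\le170D^2$. Consequently,
$$n\le 6809D^2+11D<(83D)^2.$$
Hence $m=(5n-D)/2<\frac52n-\frac1{166}\sqrt n$. ∎

**Proof of Corollary 3.** Let the graph have $m$ edges. Its plane dual is 4-critical by flow–coloring duality (see [3]), and has $n=m-N+2$ vertices. The deficit of the dual is $D=3m-5N+10$. Since $D\ge8$, which also holds for odd wheels, we have $n\ge2N/3$. Theorem 1 gives
$$m=\frac{5N+D-10}{3}\ge\frac53N+\frac{\sqrt{2N/3}}{249}-\frac{10}3\ge\frac53N+\frac{\sqrt N}{310}-\frac{10}3.\qquad∎$$

## 7. The construction

For $k\ge2$ and $h\ge1$, take vertices $x_{i,j}$ for $0\le i\le h$ and $1\le j\le k$. Take also vertices $y_{i,j}$ for $1\le i\le h$ and $1\le j<k$. Join $x_{i-1,j}$ to $x_{i,j}$, and join $y_{i,j}$ to
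$$x_{i-1,j},\quad x_{i,j},\quad x_{i-1,j+1},\quad x_{i,j+1}.$$
This is a trimmed rectangular version of the lattice of [2]. We call the path $x_{0,j}\cdots x_{h,j}$ *column $j$*, and the set $\{y_{i,1},\dots,y_{i,k-1}\}$ *stripe $i$*.

Form $G_{k,h}$ by adding two vertices $u,u'$ and the six edges
$$x_{0,1}x_{0,k},\quad ux_{0,1},\quad ux_{0,k},\quad u'x_{h,1},\quad u'x_{h,k},\quad uu'.$$
This graph is planar. Place $x_{i,j}$ at $(j,-i)$ and $y_{i,j}$ at $(j+\frac12,-i+\frac12)$. Draw the triangle $ux_{0,1}x_{0,k}$ above the lattice, place $u'$ below it, and draw $uu'$ around one side.

**Lemma 12.** *The graph $G_{k,h}$ is 4-critical.*

*Proof.* Suppose that it has a 3-coloring. Consecutive vertices of a stripe are adjacent to both ends of a common edge, so every stripe is monochromatic. If $x_{i-1,1}$ and $x_{i-1,k}$ have different colors, then stripe $i$ has the third color, and $x_{i,1},x_{i,k}$ have the first two colors in the opposite order. By induction, the pairs $x_{0,1},x_{0,k}$ and $x_{h,1},x_{h,k}$ use the same two distinct colors. Thus $u$ and $u'$ have the same color, a contradiction.

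There are no isolated vertices. It therefore remains to find, for each edge, a coloring in which it is the only monochromatic edge.

*The six added edges.* Color all stripes with 1, and color each column alternately with 2 and 3.

If all columns are colored identically, give $u$ color 1 and give $u'$ the color in $\{2,3\}$ not used on $x_{h,1}$. Then only $x_{0,1}x_{0,k}$ is monochromatic.

If columns 1 and $k$ are colored differently, give both $u$ and $u'$ color 1. Then only $uu'$ is monochromatic. Recoloring $u$ or $u'$ with the color of one of its lattice neighbors handles the other four edges.

*The lattice edges.* Fix $1\le i\le h$ and a column $j$. Call one side of this column $A$ and the other $B$. One side may be empty. Use the following colors.

* Give color 1 to $u$, to the stripes above stripe $i$, and to the part of stripe $i$ on side $A$.
* Give color 2 to $u'$, to the stripes below stripe $i$, and to the part of stripe $i$ on side $B$.
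* Color $(x_{i-1,j'},x_{i,j'})$ with $(2,3)$ for columns $j'$ on side $A$, and with $(3,1)$ for columns on side $B$.
* Color $(x_{i-1,j},x_{i,j})$ according to one row of the table below.
* Extend each column upward by alternating 2 and 3, and downward by alternating 1 and 3.

| Colors of $(x_{i-1,j},x_{i,j})$ | Side required to be nonempty | The only monochromatic lattice edge |
|---|---|---|
| $(2,3)$ | $B$ | from $x_{i-1,j}$ to stripe $i$ on side $B$ |
| $(3,3)$ | $A$ | $x_{i-1,j}x_{i,j}$ |
| $(3,1)$ | $A$ | from $x_{i,j}$ to stripe $i$ on side $A$ |

In each case, $x_{i-1,1}$ and $x_{i-1,k}$ have different colors, and hence so do $x_{0,1}$ and $x_{0,k}$. The five edges at $u$ and $u'$ are also properly colored. Every lattice edge appears in the table for a suitable choice of $i$, $j$ and the sides. ∎

**Proof of Theorem 2.** The graph $G_{k,h}$ has
$$\frac{(2k-1)(2h+1)+5}{2}\ \text{ vertices}\qquad\text{and}\qquad(5k-4)h+6\ \text{ edges}.$$
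Its deficit is therefore $5k+3h-2$. For odd $s$ and $0\le j<s/2$, choose $k,h$ so that
$$2k-1=3(s+2j),\qquad 2h+1=5(s-2j).$$
This gives a graph with deficit $15s-1$ and with $n_j=(15s^2+5)/2-30j^2$ vertices.

Given a large $n$, let $s$ be the least positive odd integer with $15s^2\ge2n$. Then $15s=\sqrt{30n}+O(1)$ and $0<n_0-n=O(\sqrt n)$. Let $j$ be least with $n_j\le n-5$. Then $j=O(n^{1/4})$, and $\rho=n-n_j$ satisfies $5\le\rho=O(n^{1/4})$.

We add the missing $\rho$ vertices using the Hajós sum. Given disjoint graphs with edges $a_1b_1$ and $a_2b_2$, this operation deletes both edges, identifies $a_1$ with $a_2$, and adds $b_1b_2$. It is well known that the Hajós sum of two 4-critical planar graphs is 4-critical and planar; see [8, Lemma 4.4] for a proof.

Taking the sum with a wheel of odd rim length $b\ge3$ adds $b$ vertices and $2b-1$ edges. It thus increases the deficit by $b+2$. Every $\rho\ge5$ is either odd or the sum of two odd integers that are at least three. We obtain a 4-critical planar graph on exactly $n$ vertices whose deficit is at most
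$$15s-1+\rho+4=\sqrt{30n}+O(n^{1/4}).$$
It has at least $\frac52n-\sqrt{15n/2}-O(n^{1/4})$ edges. ∎
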